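# Gilbert tessellations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the Gilbert crack process with $k$ lives in $\mathbb R^d$, for cracks carried by hyperplanes or by tropical hypersurfaces, and prove that it is well posed. It produces a tessellation by convex polytopes for planar cracks in $\mathbb R^3$ and for tropical hypersurfaces of bounded degree in any dimension. This is new even for $k=1$. As $k\to\infty$, we prove in every dimension a shape theorem for arbitrary directions and ergodic seeds, a Poisson hyperplane limit, and Gaussian fluctuations for the isotropic model.

## 1. Introduction

In Gilbert's model [9], segments grow at unit speed from Poisson points in the plane and stop when they hit one another. The known results include:

- existence [6, 7, 13];
- limit theorems in large windows [13];
- exponential tails and decay of correlations in the rectangular case [8];
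- exact formulas for a simplified model [5].

Baccelli and Tran [1] gave each segment $k$ lives in order to study random tropical curves. For Poisson seeds in the plane and finitely many directions, they proved convergence to a Poisson line process as $k\to\infty$. The first four of their five open problems are:

1. Are the fluctuations Gaussian?
2. What happens for infinitely many directions, for example in Gilbert's isotropic model?
3. What happens for non-Poisson seeds?
4. What happens in higher dimensions, where "it is not clear what is the effective analogue" of the model?

All of this theory is planar; see also the survey [12]. Bauchet and Lafarge [2] use a related algorithm to partition a three-dimensional box from finite input. To my knowledge, no infinite-volume construction or limit theorem was known for $d\ge3$.

This paper constructs the model and answers these four questions, the first in the isotropic case. The new difficulty for $d\ge3$ is that a crack can grow *around* an obstacle. Collisions then occur at a continuum of times, a local obstacle no longer stops a crack, and the extent of a crack becomes a first-passage problem.

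## 2. Model and results

Throughout, $d\ge2$. We write $B(a,r)$ for a closed ball, $B_r=B(0,r)$, $\kappa_j$ for the volume of the unit $j$-ball, and vol for $(d-1)$-dimensional volume. "Whp" means with probability tending to one as $k\to\infty$.

### Grains

Fix $M$. A *grain* is a set
$$Z=\{y:\ \min_{a\in A}(a\cdot y+c_a)\text{ is attained at least twice}\}$$
that contains $0$, where $A\subset\mathbb R^d$ has at most $M$ points. We require either $|A|=2$, in which case $Z$ is a hyperplane and is called *flat*, or $\dim\operatorname{conv}A\ge2$. The components of $\mathbb R^d\setminus Z$ are convex.

For a facet $P$ of $Z$, let $n_P$ be a unit normal and $P^\infty$ its recession cone. Put $Z^\infty=\bigcup_PP^\infty$. For flat grains, $P=P^\infty=Z=Z^\infty$.

A *seed* is a pair $(x,Z)$. Its *hyperplanes* are those spanned by the facets of $x+Z$. We always assume *general position*: hyperplanes of different seeds are distinct, and if two of them meet, their intersection lies in no third hyperplane.

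### Dynamics

Informally, a crack spreads at unit speed along every path in $x+Z$ that crosses fewer than $k$ cracks already present.

To make this precise, take finitely many seeds and form the arrangement of all their hyperplanes. A *tile* of the seed $(x,Z)$ is a closed $(d-1)$-face of the arrangement lying in $x+Z$. A *hinge* is a closed $(d-2)$-face.

A *route* of this seed consists of tiles $Q_0,\dots,Q_n$ of the seed, with each $F_j=Q_{j-1}\cap Q_j$ a hinge, and space-time points $(y_j,t_j)$, $0\le j\le n+1$, such that
$$(y_0,t_0)=(x,0),\qquad y_j,y_{j+1}\in Q_j,\qquad |y_{j+1}-y_j|\le t_{j+1}-t_j.$$
It *ends* at $(Q_n,y_{n+1},t_{n+1})$. We also view a route as a polygonal path.

A *schedule* $\tau$ assigns to each tile a function $\tau_Q:Q\to[0,\infty]$ that is 1-Lipschitz or identically $\infty$. Given $\tau$, a route *pays one* at $F_j$ if some tile $Q'\supset F_j$ of another seed has $\tau_{Q'}(y_j)<t_j$. Define
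$$(\Phi\tau)_Q(y)=\inf\{t:\text{ some route paying less than $k$ ends at }(Q,y,t)\}.$$
The *Gilbert dynamics* is the equation $\tau=\Phi\tau$.

The crack of a seed at time $t$ is $\Gamma(t)=\bigcup_Q\{\tau_Q\le t\}$, with the union taken over its tiles. The union of all cracks is $G(t)$. We write $\Gamma$ and $G$ for the unions over all $t$. For $d=2$ and grains consisting of rays from $0$, this is the model of [1].

**Theorem 1 (well-posedness).** *For every $k\ge1$, the equation $\tau=\Phi\tau$ has exactly one solution. Whether a crack has reached $y$ by time $t$ depends only on the seeds in $B(y,t)$. Hence the dynamics is defined for every locally finite set of seeds.*

From now on, the seeds form a stationary ergodic marked point process of intensity one. Let $\mathbb P^0$ be its Palm law, and let $Z$ and $\Gamma$ be the grain and crack of the typical seed. We assume:

**(ND)** For every $u\neq0$, with positive probability $Z$ has a facet with $\operatorname{vol}P^\infty>0$ and $u\cdot n_P\ne0$.

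The *Poisson case* means Poisson locations with i.i.d. grains. General position then holds almost surely.

**Theorem 2 (the tessellation).** *In the Poisson case, assume one of the following:*

- *(a) the facet normals belong to a fixed finite set;*
- *(b) $d=3$ and the grains are flat, with any direction law;*
- *(c) $k$ exceeds a constant that depends on the grain law.*

*Then $\mathbb P^0(\operatorname{diam}\Gamma>r)\le Ce^{-r^c}$ for some $c,C>0$. Almost surely, $G$ divides $\mathbb R^d$ into a locally finite family of bounded convex polytopes.*

Case (a) covers tropical hypersurfaces of bounded degree. Case (b) with $k=1$ gives the three-dimensional Gilbert tessellation.

### Many lives

Let $N=(N_t)_{t\ge0}$ be a continuous nondecreasing family of seminorms on $\mathbb R^d$, with $N_0=0$. The *action* of a path $\gamma:[0,t]\to\mathbb R^d$ is $\int_0^tN_s(\gamma'(s))\,ds$. Let $K^N_Z(t)$ be the set of endpoints of 1-Lipschitz paths $[0,t]\to Z^\infty$ that start at $0$ and have action at most $1$. Define
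$$(\Psi N)_t(u)=\mathbb E^0\sum_P|u\cdot n_P|\operatorname{vol}\big(K_Z^N(t)\cap P^\infty\big).$$

**Theorem 3 (shape).** *The equation $N=\Psi N$ has a unique solution $N^*$. After a deterministic time $t_*$, the sets $K_Z^{N^*}(t)$ equal a fixed compact set $K_Z$. The Hausdorff distance between $k^{-1/d}\Gamma$ and $K_Z$ tends to $0$ in $\mathbb P^0$-probability.*

For flat grains with uniform normal $n$, we have $\mathbb E|u\cdot n|=2\kappa_{d-1}|u|/(d\kappa_d)$. Substitution shows that $K_Z$ is a disc of radius $\ell$, where
$$\ell^d=\frac{d^2\kappa_d}{2\kappa_{d-1}^2},\qquad N^*_t(u)=d\,\ell^{-d}(t\wedge\ell)^{d-1}|u|.$$
Thus $\ell=\sqrt{\pi/2}$ in the plane and $\ell=(6/\pi)^{1/3}$ in space.

Define a measure on hyperplanes by
$$\Lambda=\mathbb E^0\sum_P\operatorname{vol}(K_Z\cap P^\infty)\int_{\mathbb R}\delta_{\{y\,:\,y\cdot n_P=p\}}\,dp .$$

**Theorem 4 (Poisson limit).** *Fix $r>0$. Whp, $k^{1-1/d}G$ coincides in $B_r$ with a finite union of hyperplanes. These converge to the hyperplanes meeting $B_r$ of a Poisson process with intensity $\Lambda$:*

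- *(i) in total variation, in the Poisson case;*
- *(ii) in distribution, for every stationary ergodic simple process of locations, if the grains are flat, i.i.d., independent of the locations, and have normals with a density.*

The density assumption in (ii) cannot simply be dropped. Shift $\mathbb Z^2$ uniformly, move its points by i.i.d. uniform vectors in $[0,1/10]^2$, and use the two axis directions. For every $r$, the rescaled window is then empty with probability at least $0.81-o(1)$.

For the last theorem, take Poisson seeds with flat isotropic grains, and shrink space by the factor $k^{-1/d}$. The pairs (location, normal) form a Poisson process $\eta$ of intensity $k\nu$. Here $\nu=dx\otimes\sigma$, and $\sigma$ is the uniform law on the sphere. For a unit vector $v$, put
$$W(x,v,r)=\{(x',n):\ \exists s\in[0,r]\text{ with } x+sv\in x'+n^\perp,\ |x+sv-x'|<s\}.$$
This set has $\nu$-measure $(r/\ell)^d$. Write $W(x,v)=W(x,v,\ell)$ and
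$$\xi_k(x,v)=k^{-1/2}\big(\eta(W(x,v))-k\big).$$
The finite-dimensional laws of $\xi_k$ converge to those of the centred Gaussian field with covariance $\nu(W(x,v)\cap W(x',v'))$.

**Theorem 5 (fluctuations).** *(i) There is $c>0$ such that, for each $R$, whp the following holds for all seeds $x\in B_R$ and all unit vectors $v$ in their grains. Put*
$$r_k=\ell\Big(1-\frac{\xi_k(x,v)}{d\sqrt k}\Big).$$
*The crack of $x$ contains $x+rv$ for $0\le r\le r_k-k^{-1/2-c}$, and does not contain it for $r\ge r_k+k^{-1/2-c}$.*

*(ii) Let $S=\kappa_{d-1}\ell^{d-1}$, and let $f$ be Lipschitz with compact support. Then*
$$\sqrt k\Big(\frac1k\int_Gf\,d\mathrm{vol}-S\int f\,dx\Big)\Rightarrow\mathcal N\Big(0,\int g_f^2\,d\nu\Big),$$
*where*
$$g_f(x',n)=\int_{n^\perp\cap B_\ell}f(x'+z)\,dz-\frac{d-1}{d}S\iint f(x+\ell v)\,\mathbf 1_{W(x,v)}(x',n)\,dx\,\sigma(dv).$$

We have $\iint\mathbf 1_{W(x,v)}(x',n)\,dx\,\sigma(dv)=1$. The limiting variance for $f(\cdot/L)$ is therefore asymptotic to $d^{-2}S^2L^d\int f^2$ as $L\to\infty$. This is $d^{-2}$ times the variance for non-interacting discs of radius $\ell$. The fluctuations are Gaussian, as suggested in [1], but on large scales the interaction lowers the variance.

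### Two geometric facts

**(S) Straight moves.** Suppose tiles $Q\ni a$ and $Q'\ni b$ lie in a convex union of tiles of one seed. A route can go from $(Q,a)$ to $(Q',b)$ along $[a,b]$, using only hinges interior to that union and crossing each hyperplane at most once. To see this, take a limit of generic segments between the relative interiors of $Q$ and $Q'$.

**(L) Linking facets.** Let $A_y$ be the face of $\operatorname{conv}A$ on which $a\cdot y$ is minimal. By tropical duality [11, §3.1], the facets with $y\in P^\infty$ correspond to the edges of a polyhedral subdivision of $A_y$.

- If $\dim A_y=1$, these facets all have the same recession cone.
- If $\dim A_y\ge2$, the edges are connected through 2-cells. Any two of these facets are therefore linked through ridges of $Z$ whose recession cones contain $y$.

Taking $y=0$ shows that all facets are linked. By general position, a route pays nothing to cross a ridge of its own grain.

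## 3. Proof of Theorem 1

Write $(y,t)\preceq(y',t')$ if $|y-y'|\le t'-t$. Let $m^\tau_Q(y,t)$ be the minimum of $k$ and the least payment of a route ending at $(Q,y,t)$. Since $Q$ is convex, $m_Q^\tau$ is nonincreasing for $\preceq$.

It is also lower semicontinuous. Indeed, a route that repeats a tile can be shortcut without paying more, so only finitely many tile sequences matter. For each sequence the crossing points range over a compact set when time is bounded, and each condition $\tau_{Q'}(y_j)<t_j$ is open.

Consequently $\Phi\tau$ is a schedule, and
$$(\Phi\tau)_Q(y)\le t\iff m_Q^\tau(y,t)<k.\tag{1}$$

**Lemma 6.** *Let $\Omega$ be all of space-time, or a past cone $\{p:p\preceq p_0\}$. Let $\tau,\tau'$ be schedules with the following property: whenever $(y,t)\in\Omega$ and exactly one of $\tau_Q(y),\tau'_Q(y)$ is at most $t$, we have $m^\tau_Q(y,t)\ne m_Q^{\tau'}(y,t)$. Then $m^\tau=m^{\tau'}$ on $\Omega$.*

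*Proof.* Let $D\subset\Omega$ be the set where $m_Q^\tau\neq m_Q^{\tau'}$ for some tile $Q$.

First, every $p\in D$ has a strictly earlier point $q\preceq p$ in $D$. To see this, take an optimal route for the smaller of the two values, say the value for $\tau$. At some hinge it pays under $\tau'$ but not under $\tau$. Thus $s:=\tau'_{Q'}(y_j)<t_j\le\tau_{Q'}(y_j)$ for some $Q'$. By hypothesis, $q=(y_j,s)$ lies in $D$.

Second, $D$ contains the limit $p$ of any $\preceq$-decreasing sequence $p_n\in D$. The limit exists because the times converge. Pass to a subsequence with the same tile $Q$. Monotonicity gives $m_Q^\tau(p_n)\le m_Q^\tau(p)$. Lower semicontinuity and integrality give equality for large $n$. The same holds for $\tau'$, so $p\in D$.

Suppose $D\ne\emptyset$. As in the Brezis–Browder principle [4], choose $p_{n+1}\preceq p_n$ in $D$ with time within $1/n$ of the infimum over all such choices. The limit lies in $D$ and has no strictly earlier point of $D$ below it. This contradicts the first step. ∎

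Schedules form a complete lattice, and $\Phi$ reverses order. By the Knaster–Tarski theorem, $\Phi^2$ has a fixed point $\tau$. By (1), Lemma 6 applies to the pair $\tau,\Phi\tau$, so $\tau=\Phi\tau$. It also applies to any two fixed points of $\Phi$, which gives uniqueness.

For locality, add finitely many seeds outside $B(y,t)$. Restrict the old solution to the refined tiles, and put $\tau=\infty$ on the tiles of the new seeds.

This does not change the least payments of the old seeds. Refined routes project to old routes, old routes lift by (S), and hinges interior to old tiles are free. No route of a new seed enters the past cone of $(y,t)$. So Lemma 6 applies in that cone to $\tau$ and the new solution, and they agree there. ∎

From now on, an argument in a bounded part of space-time is understood to take place in a sufficiently large finite configuration.

## 4. Closing the cells

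This section proves Theorem 2 in cases (a) and (b). The idea is that the edge of an obstacle never becomes stationary: when one crack stops, the crack that stopped it continues.

Call a 2-plane $\Pi$ *generic* if it meets each flat of the arrangement transversally or not at all. A *trace* is a line in which a hyperplane meets $\Pi$.

**Lemma 7 (chains).** *Let $\Pi$ be generic, and let $u$ be a direction in $\Pi$ orthogonal to no trace. From every $y\in G(t)\cap\Pi$ there start arbitrarily long unit-speed paths $\zeta$ along traces, with $\zeta(s)\in G(t+s)$ and $u\cdot\zeta$ strictly increasing.*

*Proof.* Inside a tile, follow its trace in the direction of increasing $u$, and use the Lipschitz property.

At a point $z$ of a hinge $F$, choose a tile $Q\supset F$ that minimizes $\tau_Q(z)$. At that time its crack crosses $F$ at $z$ without paying. It therefore reaches $z$ in all of its own tiles containing $F$. The complement of its grain has convex components, so the traces of these tiles do not all point into an open half-plane. Follow one along which $u$ increases.

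Each tile is used at most once, so the construction takes finitely many steps in bounded time. ∎

We call such a path a *$u$-chain*.

**Lemma 8 (triangles).** *Suppose there are at most $m$ normal directions. Let $abc$ be a triangle of diameter at most $R$ in a generic plane, with no trace parallel to $[a,c]$. If $[a,b]\cup[b,c]$ avoids $G(t+C_mR)$, then $[a,c]$ avoids $G(t)$. Here $C_m=12(m+1)2^m$.*

*Proof.* Take $[a,c]$ horizontal, with the triangle above it. The traces have at most $m$ absolute slopes, all in $(0,\infty]$. Suppose $G(t)$ meets $[a,c]$. We run chains in phases of duration $L=12\cdot2^mR$.

A phase has a parameter $\alpha\in[0,1]$ such that no slope lies in $[\alpha,2\alpha)$, and it starts at height at least $\alpha R$. The first phase has $\alpha=0$.

Run a $u$-chain with $u=(\alpha,1)$. It cannot return to the base, so it stays in the triangle. On slopes below $\alpha$ it moves right at speed at least $1/\sqrt2$. Its total horizontal displacement is at most $R$, so it spends time at least $L/4$ on steeper slopes.

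Let $s$ be the least slope above $\alpha$. On the steeper slopes, $u\cdot\zeta'\ge(s\wedge1)/3$. The final height is therefore at least $(s\wedge1)L/12=2^m(s\wedge1)R$. In particular $s\le2^{-m}$.

One of the intervals $[2^js,2^{j+1}s)$, $1\le j\le m$, contains no slope. Its left endpoint is a valid parameter for the next phase. Each phase thus moves the parameter past at least one slope. This cannot happen $m+1$ times. ∎

Now consider the Poisson case. Let $T$ be large, and put $R=T^{1/13}$. There are constants $t_0,c_0>0$ such that the following holds with probability at least $1-Ce^{-T^c}$:

**(B)** Every segment in $B_{4T}$ of length at least $R/2$ crosses, at angle at least $c_0$, the centre of a $(d-1)$-disc of radius $c_0$ contained in $G(t_0)$.

Indeed, a seed with no other seed within distance $2t_0$ grows freely until time $t_0$. By (ND) and (L), such a seed provides the required disc near any given point of the segment with positive probability. By compactness, the constants can be taken uniform in the direction and stable under small perturbations of the segment. Each segment allows at least $cR$ independent trials. A union bound over a net of polynomially many segments proves (B).

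**Proposition 9.** *In case (a), with probability at least $1-Ce^{-T^c}$, no path in $B_{3T}$ whose endpoints are at least $R$ apart avoids $G(T)$. In case (b), the same holds for paths in any fixed plane $\Pi$, with constants independent of $\Pi$.*

*Proof.* Assume (B), and suppose such a path $\gamma$ exists. Shorten it so that it runs from $a$ to $b$ inside $B(a,R)$, with $|a-b|=R$. Only seeds in $B_{5T}$ matter.

*Case (a).* Outside an event of exponentially small probability, there are at most $CT^d$ such seeds. Their arrangement then has at most $T^C$ chambers. Shortcut $\gamma$ inside the chambers and perturb it. This gives a generic polygon in $B(a,R+1)$ that has at most $T^C$ vertices and avoids $G(T)$.

By Lemma 8, deleting every second vertex gives a polygon that avoids $G(T-CR)$. After $O(\log T)$ repetitions, we obtain a segment of length at least $R/2$ that avoids $G(T/2)$. This contradicts (B).

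*Case (b).* The plane $\Pi$ is almost surely generic. The mean number of seeds in $B_{5T}$ whose planes meet a given ball of radius $2R$ is at most $CT^2R$. By a Poisson tail bound and a union bound, we may assume that the number $n$ of traces meeting $B(a,R)$ satisfies $n\le CT^2R$.

By (B), a short segment of $G(t_0)\cap\Pi$ crosses $[a,b]$. It avoids $\gamma$, so the loop $\gamma\cup[b,a]$ has different winding numbers about its two endpoints. Let $y_0$ be an endpoint with nonzero winding number. Let $U\subset B(a,R)$ be its component in the complement of the loop in $\Pi$.

The distance from $y_0$ to the line $ab$ is bounded below. Hence there is an arc $I$ of unit vectors, of length $c/R$, such that $u\cdot y_0>\max_{z\in[a,b]}u\cdot z$ for all $u\in I$.

For $t_0\le t<T$, let $h_t$ be the support function of $G(t)\cap\overline U$. For $u\in I$, every maximizer lies in $U$, because it can lie neither on $\gamma$ nor on $[a,b]$. Lemma 7 therefore gives, for almost every $(t,u)$, a trace $L$ through a maximizer such that
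$$\partial_th_t(u)\ge|u\cdot v_L|>0,\tag{2}$$
where $v_L$ is the unit direction of $L$. Choose the first such trace in a fixed numbering.

Put $\beta=8R/T$ and $w=T^{-1/4}$. We divide the pairs $(t,u)\in[t_0,T)\times I$ into three classes.

*Class 1: $|u\cdot v_L|>\beta$.* The monotone function $t\mapsto h_t(u)$ increases by at most $2R$. By (2), this class has measure at most $2R|I|/\beta=T|I|/4$.

*Class 2: the cap $\{y\in G(t)\cap\overline U:u\cdot y\ge h_t(u)-2R\beta\}$ has width greater than $w$ in the direction $u^\perp$.* Put the origin at $a$ and parametrize $u$ by its angle $\theta$. For $0<\alpha<1$, the width of the cap is at most
$$\frac{h_t(\theta+\alpha)+h_t(\theta-\alpha)-2\cos\alpha\,\big(h_t(\theta)-2R\beta\big)}{\sin\alpha}.$$
With $\alpha=\sqrt\beta$, the integral of this over the circle is at most $CR\sqrt\beta$. By Markov's inequality, this class has measure at most $CTR\sqrt\beta/w$.

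*Class 3: the remaining pairs.* Fix $u$ and $L$, and let $\mathcal T$ be the corresponding set of times. Take $t<t'$ in $\mathcal T$, with maximizers $y,y'\in L$. Then
$$h_{t'}(u)-h_t(u)=|y-y'|\,|u\cdot v_L|\le2R\beta.$$
So $y$ lies in the cap at time $t'$, and $|y-y'|\le2w$. Comparing with (2) gives $|\mathcal T\cap[t,t']|\le2w$, and hence $|\mathcal T|\le2w$. Each trace occurs only for a set of directions $u$ of measure at most $C\beta$. This class therefore has measure at most $Cn\beta w$.

Adding the three bounds gives $T/R\le CR^2T^{3/4}$, that is, $T\le CR^{12}$. This is false for large $T$. ∎

**Proof of Theorem 2(a),(b).** Under $\mathbb P^0$, an independent seed is added at $0$. Suppose its crack leaves $B_{3T}$. Then a route paying less than $k$ crosses $B_{3T}\setminus B_{2T}$. Some stretch of this crossing pays nothing and has endpoints at least $T/k$ apart.

This stretch is travelled at times at least $2T$. At each of its hinge crossings, all foreign tiles containing the hinge therefore have arrival time at least $2T$. Perturb the stretch into the relative interiors of its hinges and tiles. It then avoids all other cracks at time $T$.

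By locality, these cracks are unchanged outside $B_T$ at time $T$ if the added seed is removed. Proposition 9, with $\Pi=Z$ in case (b), now gives the tail bound.

The rest of the argument uses only the tail bound and (B). By Campbell's formula, each ball meets finitely many cracks. Inside that ball, routes pay nothing at the hyperplanes of the other seeds. So $G$ is locally a finite union of faces of a finite arrangement.

A chain therefore has bounded length while it stays in a fixed triangle. If the base of a generic triangle meets $G$, a chain for the inward normal must then reach one of the other two sides. Thus, if two sides avoid $G$, so does the third.

By induction along a polygon, two generic points in a component $U$ of $\mathbb R^d\setminus G$ are joined by a segment in $U$. Hence $\overline U$ is convex. No face of $G$ meets its interior, since a generic segment would cross that face. So $U$ is convex.

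Finally, (B) and the Borel–Cantelli lemma show that no component contains a half-line. All components are therefore bounded. ∎

## 5. The shape theorem

### The limit equation

The action is lower semicontinuous under uniform convergence of 1-Lipschitz paths, so $K^N_Z(t)$ is compact. For $0<\theta\le1$, replacing $\gamma(s)$ by $\theta\gamma(s)$ or by $\theta\gamma(s/\theta)$ multiplies the action by at most $\theta$.

The second replacement gives $\theta K_Z^N(t)\subset K_Z^N(\theta t)\subset K_Z^N(t)$. Hence $\Psi N$ is continuous and nondecreasing.

The first replacement gives
$$K_Z^N(t)\subset(1+\Delta)K_Z^{N'}(t),\qquad\Delta=\int_0^t\|N_s-N'_s\|\,ds,$$
where the norm is the supremum over unit vectors. Since $K_Z^N(t)\subset B_t$ and there are at most $M^2$ facets,
$$\|(\Psi N)_t-(\Psi N')_t\|\le Ct^{d-1}\int_0^t\|N_s-N_s'\|\,ds.$$
By Picard iteration, $\Psi^n(0)$ converges locally uniformly to the unique fixed point $N^*$.

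For $t>0$, the set $K_Z^{N^*}(t)$ contains a neighbourhood of $0$ in $Z^\infty$. By (ND), $N_t^*$ is therefore a norm. It follows that paths of action at most $1$ have length at most some constant $t_*$. Running a path at unit speed does not increase its action. So $K_Z^{N^*}(t)$ and $N_t^*$ are constant for $t\ge t_*$.

### Comparison with the cracks

For the rest of the paper, shrink space and time by $\varepsilon=k^{-1/d}$. Seeds now have intensity $k$ and carry the sets $x+\varepsilon Z$. The mean ergodic theorem and Campbell's formula give:

**(E)** If $g_k\to g$ in $L^1(dx\otimes\mathbb P^0(dZ))$, then $k^{-1}\sum_ig_k(x_i,Z_i)\to\int g$ in $L^1$.

A *piece at time $t$* is the part of one facet that is reached in its tiles by time $t$. A hyperplane $H$ is a *wall for $(a,h,t)$* if $H\cap B(a,h)$ lies in the relative interior of one facet, and $\tau_Q\le t$ on $Q\cap B(a,h)$ for every tile $Q$ of that facet.

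Suppose a route goes from $a$ to $b$ inside $B(a,h)$, after time $t$. It pays for every foreign wall that strictly separates $a$ from $b$, because its tiles change sides at a hinge in that wall. By general position, different walls give different hinges. At most $M^2$ walls belong to its own seed.

Consider four properties of a family $N$.

- **Low($N$).** For all $R,t,\delta>0$ and all sufficiently small $h$, whp the following holds for all $a\in B_R$ and $b\in B(a,h)$: at least $k(N_t(b-a)-\delta h)$ walls for $(a,h,t)$ strictly separate $a$ from $b$.
- **Up($N$).** For all $R,t,\delta>0$, whp every segment $[a,b]\subset B_R$ meets at most $k(N_t(b-a)+\delta)$ pieces at time $t$.
- **Out($N$).** For all $t,\delta>0$, whp under $\mathbb P^0$ we have $\Gamma(t)\subset K^N_Z(t)+B_\delta$.
- **In($N$).** For all $t>0$ and $0<\theta<1$, there is $\rho>0$ such that whp under $\mathbb P^0$ the following holds for every facet $P$: we have $\tau_Q(y)\le t$ for all tiles $Q\subset\varepsilon P$ and all $y\in Q$ within distance $\rho$ of $\theta K_Z^N(t)\cap P^\infty$.

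Low and Up, when true, also hold under $\mathbb P^0$. Indeed, the event for $R+1$ implies the event for $R$ around every seed in $B_1$, and the number of these seeds divided by $k$ is uniformly integrable.

Conversely, by Campbell's formula, a property that holds whp under $\mathbb P^0$ fails for only $o(k)$ seeds in a bounded set, in expectation. We call the other seeds *good*.

**Lemma 10.** *Low($N$) $\Rightarrow$ Out($N$) $\Rightarrow$ Up($\Psi N$), and Up($N$) $\Rightarrow$ In($N$) $\Rightarrow$ Low($\Psi N$).*

*Proof.* Write $K=K_Z^N(t)$.

*Low implies Out.* Interpolate a route on $[0,t]$ linearly, with time step $h$. Apply Low at finitely many times, between which $N$ varies little, and sum over the steps. Now let the tolerances and $h$ tend to zero sufficiently slowly. Whp, every route from $0$ that pays less than $k$ then has an interpolation of action at most $1+o(1)$, with a deterministic error term.

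These interpolations are 1-Lipschitz and lie within $h$ of $\varepsilon Z$. For fixed $Z$, compactness and lower semicontinuity show that every limit point of endpoints of such paths lies in $K$. This gives Out.

*Out implies Up.* Fix a segment $[a_0,b_0]$ and $\delta'>0$. Suppose the piece in facet $P$ of a good seed $x$ meets $[a_0,b_0]+B_{\delta'}$. Then
$$x\in[a_0,b_0]+B_{\delta'}-\big(\varepsilon P\cap(K+B_{\delta'})\big).$$
Limit points of $\varepsilon P$ lie in $P^\infty$. Letting $k\to\infty$ and then $\delta'\to0$, the upper limit of these sets is contained in $[a_0,b_0]-(K\cap P^\infty)$. The $d$-dimensional volume of that set is $|(b_0-a_0)\cdot n_P|\operatorname{vol}(K\cap P^\infty)$.

By (E), the required bound holds on a neighbourhood of the segment $[a_0,b_0]$. Finitely many such neighbourhoods cover all segments in $B_R$.

*Up implies In.* Choose $\rho$ so that $\theta t+3\rho<t$ and $\theta+3\rho\|N_t\|<1$. For fixed $Z$ and $P$, take a finite $\rho$-net of $\theta K\cap P^\infty$. Each net point $y$ is reached at time $\theta t$ by a path in $Z^\infty$ of action at most $\theta$.

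The cones $P^\infty$ are closed, convex and finite in number. So there are arbitrarily fine partitions of this path in which each chord lies in one cone. By Jensen's inequality and continuity of $N$, the resulting polygon has action at most $\theta$ plus an arbitrarily small error.

Use (L) to assign facets to the chords, working backwards from $P$. Where $\dim A_z=1$ at a vertex $z$, keep the same facet. At the other vertices, link the consecutive facets through ridges $F$ whose recession cones contain $z$. At $0$, link to a facet containing the seed. Cross each such ridge at $z+\varepsilon p_F\in\varepsilon F$, where $p_F\in F$ is fixed.

This lifts the polygon to $\varepsilon Z$. It moves the vertices by $O(\varepsilon)$ and adds finitely many segments of length $O(\varepsilon)$. Finish with a straight move to any point and tile of $\varepsilon P$ within $2\rho$ of $y$. By (S) and Up, whp the resulting route pays less than $k$ and ends before time $t$.

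*In implies Low.* For facets with $\operatorname{vol}P^\infty>0$, let $K'_P$ be the set of points of $\theta K\cap P^\infty$ at distance at least $3h$ from the relative boundary of $P^\infty$. Take $\theta$ close to $1$, and then $h<\rho/3$ small, so that
$$\mathbb E^0\sum_P\operatorname{vol}\big((K\cap P^\infty)\setminus K'_P\big)<\delta/4.$$

Fix $a_0,b_0$ with $|a_0-b_0|\le h$, and let $\delta'<h/2$. Consider a good seed $x\in[a_0,b_0]-K_P'$ such that $x+n_P^\perp$ is more than $2\delta'$ from both $a_0$ and $b_0$. For $k$ large, depending only on its grain, the hyperplane of $x+\varepsilon P$ is a wall for $(a,h,t)$ separating $a$ from $b$. This holds whenever $a,b$ are within $\delta'$ of $a_0,b_0$.

The set of such locations $x$ has volume at least $(|(b_0-a_0)\cdot n_P|-4\delta')\operatorname{vol}K'_P$. Take $\delta'$ small compared with $\delta h$, and apply (E) on a finite net of pairs $(a_0,b_0)$. ∎

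**Proof of Theorem 3.** Low($0$) is trivial. Lemma 10 gives Low for the even iterates $\Psi^n(0)$ and Up for the odd ones. By convergence of the iterates, both hold for $N^*$. Hence In($N^*$) and Out($N^*$) also hold.

It remains to control arbitrarily late times. After time $t_*$, cut a route each time it reaches distance $h$ from the previous cut. Since $N_{t_*}^*$ is a norm, Low shows that each complete step $u$ inside $B_R$ pays at least
$$k(1-C\delta)N^*_{t_*}(u).\tag{3}$$
For a route paying less than $k$, the polygon through these cuts therefore has length at most a constant independent of $R$.

Run this polygon at unit speed after time $t_*$, and use the earlier interpolation on $[0,t_*]$. This gives a path of bounded duration and action at most $1+o(1)$. As in the proof of Out, whp $\Gamma\subset K_Z+B_\delta$. Together with In, this proves the theorem. ∎

By (3), there is a constant $L$ with the following property. For each $R$, whp every stretch of route in $B_R$ that is travelled after time $t_*$ and pays less than $k$ has diameter less than $L$. In particular, for each $R$,
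$$\text{whp no crack with seed outside }B_{R+L+t_*+1}\text{ ever meets }B_R.\tag{4}$$

**Proof of Theorem 2(c).** Fix small $\delta$ and $h$. Call a unit lattice cube *good* if the event in Low($N^*$) holds around its centre, with $t=t_*$ and $R=L+\sqrt d+1$. By Theorem 1, these events have a range of dependence that does not depend on $k$. Their probability tends to one.

For large $k$, counting lattice paths shows that clusters of bad cubes have exponential diameter tails. A route paying less than $k$ that visits a good cube after time $t_*$ stays within distance $L$ of it. The Palm seed affects only boundedly many cubes. So $\operatorname{diam}\Gamma$ has an exponential tail, and the last part of Section 4 applies. ∎

## 6. Proof of Theorem 4

In the rescaled picture, the window is $B_{r/k}$. By (4), only seeds in a fixed ball matter.

For a seed $x$ and a facet $P$, write the hyperplane of $x+\varepsilon P$ as $\{y:y\cdot n_P=p/k\}$. Let $z$ be the projection of $-x$ onto $n_P^\perp$. Then $k\,dx=dp\,dz$.

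Call the pair $(x,P)$ *ideal* if $|p|\le r$ and $z\in K_Z\cap P^\infty$. The hyperplanes of the ideal pairs, magnified by $k$, have intensity exactly $\Lambda$ restricted to hyperplanes meeting $B_r$.

For $|p|\le r$ and almost every $z$, one of two things happens.

- The point $z$ lies in $\theta K_Z$ for some $\theta<1$ and is interior to $P^\infty$ in $n_P^\perp$. By In, whp the facet's part of the crack fills the whole section of the window.
- The point $z$ lies outside the closed set $K_Z\cap P^\infty$. By Theorem 3, whp the facet's part of the crack misses the window.

By Campbell's formula and bounded convergence, the expected number of exceptions tends to zero. So whp $G$ agrees in the window with the union of the ideal hyperplanes.

*(i)* The expected number of seeds with two ideal facets tends to zero. For fixed $Z$, there are three cases:

- Nonparallel facets confine $z$ to a slab of width $O(1/k)$.
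- Distinct parallel hyperplanes have values of $p$ that differ by a fixed multiple of $k\varepsilon\to\infty$.
- Coplanar facets have recession cones that overlap in a null set.

Dominated convergence gives the claim. The seeds with exactly one ideal facet yield a Poisson process of hyperplanes. Its intensity converges in total variation to the restriction of $\Lambda$, which proves (i).

*(ii)* Let $\varphi$ be the density of the normal with respect to $\sigma$. Let $\psi(n,p)\in[0,1]$ be a test function on hyperplanes, supported in $|p|\le r$. Put
$$F(n,p,z)=\varphi(n)\,\psi(n,p)\,\mathbf 1\{z\in K_{n^\perp}\}.$$
Given the locations, the seeds contribute independently. The conditional mean of the sum of $\psi$ over ideal hyperplanes is $k^{-1}\sum_ig_k(x_i)$, where
$$g_k(x)=k\int F\big(n,\ k\,x\cdot n,\ (x\cdot n)n-x\big)\,\sigma(dn).$$

The map $F\mapsto g_k$ is an $L^1$ contraction that preserves integrals. If $F$ is continuous with compact support, then $g_k$ converges pointwise for $x\ne0$. It is also dominated by $C|x|^{-1}\mathbf 1\{|x|\le C\}$, which is integrable since $d\ge2$. By approximation, $g_k$ converges in $L^1$ for every integrable $F$. By (E), the conditional mean tends to $\int\psi\,d\Lambda$.

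The largest individual contribution tends to zero, because $k\min_i|x_i|\to\infty$ and the normal has a density. Hence the conditional generating functional
$$\prod_i\big(1-g_k(x_i)/k\big)$$
converges in probability to $\exp(-\int\psi\,d\Lambda)$. Taking expectations proves (ii). ∎

## 7. Proof of Theorem 5

Put $\lambda=\log k$. We use the Vapnik–Chervonenkis relative deviation inequality [3, Theorem 5.1], applied conditionally on the number of seeds. It gives the following statement for any fixed ball $B$. Whp, simultaneously for all semialgebraic sets $A\subset B\times S^{d-1}$ of bounded complexity,
$$|\eta(A)-k\nu(A)|\le C\big(\sqrt{k\nu(A)\lambda}+\lambda\big).\tag{5}$$
All sets used below are of this kind. We take $B$ large and argue deterministically on this event.

By (5), $|\xi_k|\le C\sqrt\lambda$. Also, for $|r-\ell|\le\lambda/\sqrt k$,
$$\eta(W(x,v,r))=k+\sqrt k\,\xi_k(x,v)+\frac d\ell\,k(r-\ell)+O(\lambda k^{1/4}).\tag{6}$$

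### The inner bound

Cracks travel at speed at most one. By (S), the straight unit-speed route from $x$ to $x+rv$ therefore pays at most $\eta(W(x,v,r))$. With (6), this gives the inner bound in (i).

It also shows that all relevant cracks grow as full discs, in every tile, until time $b=\ell-\lambda/\sqrt k$.

### The outer bound

We must show that a route cannot save an amount of order $\sqrt k$ by going around obstacles.

Fix a seed $x$. To each $(x',n)$, with $H=x'+n^\perp$, assign the *obstacle*
$$O=\{z\in H:\ |z-x'|<|z-x|\wedge b\}.$$
A route from $x$ pays whenever it crosses $H$ at a point of $O$, because it cannot arrive at $z$ before time $|z-x|$.

For a segment $e$, let $X(e)$ count the hyperplanes that strictly separate its endpoints and meet it in their obstacle. Its Poisson mean is $k\mu(e)$, where
$$\mu(e)=\int_e d\,\ell^{-d}\big(|z-x|\wedge b\big)^{d-1}\,|dz|.$$
Extend $X$ and $\mu$ additively to polygons.

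Call $(x',n)$ *partial* for a convex set $V$ if $O$ contains some but not all of $V\cap H$. A stretch of route inside $V$ pays at least $X$ of its chord, minus the number of partial seeds.

Let $V$ be the $w$-neighbourhood of a segment of length at most $s$, where $w\le Cs$. Within a bounded distance of $x$,
$$\nu(\text{partial for }V)\le Csw.\tag{7}$$
To prove this, let $u$ be the direction of the segment. Given $n$, the offsets of the hyperplanes that meet $V$ have measure at most $s|u\cdot n|+2w$. Each section has diameter at most $C\min(s,w/|u\cdot n|)$. A partial seed must lie in a spherical shell in $H$ whose thickness is of the order of this diameter. Multiplying the two bounds gives (7).

**Lemma 11.** *Let $0<r\le2\ell$ and $0<q\le1/2$. Suppose a stretch of route starts at distance $qr$ from $x$, ends at $y$ with $|y-x|=r$, and keeps its distance from $x$ in $[qr,4r]$. Put $e=[x+q(y-x),y]$. Then the stretch pays at least*
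$$X(e)-(\lambda/q)^Ck^{11/24}.$$

*Proof.* Translate and scale so that $x=0$ and $r=1$. The intensity becomes $k'=kr^d\le Ck$, and the rescaled $b$ is at least $1/4$. In this proof, $\lesssim$ and $\tilde O$ allow factors $(\lambda/q)^C$.

We may assume that $k'$ exceeds a large power of $\lambda/q$, since otherwise $X(e)\lesssim1$. We may also assume that the stretch pays less than $X(e)$.

Let $\pi$ be any polygon from radius $q$ to radius $1$ that stays outside $B_{q/2}$. Comparing $|dz|$ with $d|z|$ gives
$$\mu(\pi)\ge\mu(e)+cq^{d-1}\big(|\pi|-(1-q)\big),\tag{8}$$
where $|\pi|$ is the length.

*Step 1: the stretch is nearly straight.* Cut it each time it reaches distance $h=k'^{-2/3}$ from the previous cut. Let $\pi$ be the resulting polygon, and put $E=|\pi|-(1-q)$.

By (5) and (7), each step pays at least the mean count of its chord minus $\tilde O(k'^{1/6})$. The total payment is therefore at least $k'\mu(\pi)-\tilde O(k'^{5/6}(1+E))$. On the other hand, $X(e)\le k'\mu(e)+\tilde O(k'^{1/2})$. By (8),
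$$E\lesssim k'^{-1/6},\qquad\text{and in particular }E\le1.$$

*Step 2: compare a coarser polygon with $e$.* We use a dyadic decomposition into triangles, in the spirit of Leighton and Shor [10]. Choose $J$ with $2^J\asymp k'^{11/24}$. If $\pi$ has $n$ edges, let $\pi_j$ join its vertices with indices $\lfloor in/2^j\rfloor$, $0\le i\le2^j$. Put
$$E_j=|\pi_{j+1}|-|\pi_j|\le E,\qquad\bar X=X-k'\mu.$$

Passing from $\pi_j$ to $\pi_{j+1}$ replaces each edge by two edges. Their total length is at most $s=C2^{-j}$. Let $\Delta$ be the length gained in one such replacement. The resulting triangle lies within $\sqrt{s\Delta}$ of its base.

A seed changes $X$ in this replacement only if its hyperplane meets both new edges, or if it is partial for the triangle, apart from a $\nu$-null set. By Crofton's formula and (7), these seeds form a set of measure at most $C(\Delta+s^{3/2}\Delta^{1/2})$.

Apply (5) to the level sets of the change, and sum over the $2^j$ triangles using Hölder's inequality. This gives
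$$|\bar X(\pi_{j+1})-\bar X(\pi_j)|\lesssim\sqrt{k'2^jE_j}+k'^{1/2}E^{1/4}+2^j.\tag{9}$$

The starting point $z_0$ satisfies
$$|z_0-qy|^2=q\big(|y-z_0|^2-(1-q)^2\big)\le CE.$$
By (5) and (7), it follows that $|\bar X(\pi_0)-\bar X(e)|\lesssim k'^{1/2}E^{1/4}+1$.

By (8), $k'\mu(\pi_J)\ge k'\mu(e)+cq^{d-1}k'\sum_{j<J}E_j$. By the arithmetic–geometric mean inequality, this gain absorbs the first term of (9), at a cost of $\tilde O(2^j)$. Since $k'^{1/2}E^{1/4}\lesssim k'^{11/24}$, we obtain
$$X(\pi_J)\ge X(e)-\tilde O(k'^{11/24}).$$

*Step 3: return to the route.* Let $\Delta_i$ be the excess length of $\pi$ over the $i$-th edge of $\pi_J$, so that $\sum_i\Delta_i\le E$. The corresponding part of the route lies within $w_i=C\sqrt{2^{-J}\Delta_i}+h$ of that edge. By (5) and (7), the total number of partial seeds is
$$\lesssim\sum_i\big(k'2^{-J}w_i+1\big)\lesssim k'2^{-J}\sqrt E+k'h+2^J\lesssim k'^{11/24}.$$
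Subtracting this from $X(\pi_J)$ proves the lemma. ∎

Now take a route in $B(x,2\ell)$ that ends at $y$, with $r=|y-x|\ge\ell/2$. Put $q=k^{-\alpha}$. Apply Lemma 11 to the part after its last visit to radius $qr$.

The earlier part contains disjoint crossings of the $O(\lambda)$ dyadic annuli between radii $k^{-1/d}$ and $qr$. Apply the lemma to each of them with ratio $1/2$. Then use (5) to replace the radial counts by their means, which do not depend on direction. The earlier part thus pays at least
$$X([x,x+q(y-x)])-\lambda^C\big(k^{11/24}+\sqrt{kq^d}\big).$$
For small fixed $\alpha>0$, the whole route therefore pays at least
$$X([x,y])-k^{1/2-c'}\tag{10}$$
for some $c'>0$.

For $|r-\ell|\le\lambda/\sqrt k$, the set counted by $X([x,x+rv])$ differs from $W(x,v,r)$ by $\nu$-measure $O(\lambda^2/k)$. Hence (6) also holds for $X([x,x+rv])$. This count is nondecreasing in $r$.

So (10) first shows that no route paying less than $k$ reaches radius $2\ell$. It then gives the outer bound in (i), for any $c<\min(c',1/4)$.

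### The surface measure

By (4), distant seeds can be ignored. Integrate over each crack in polar coordinates and use (i). The left side of (ii) equals
$$k^{-1/2}\int\Big(\int_{n^\perp\cap B_\ell}f(x+z)\,dz\Big)\,d(\eta-k\nu)-\frac{\ell^{d-1}}{d}\,k^{-3/2}\iint U(p,p')\,\eta(dp)\,(\eta-k\nu)(dp')+o_{\mathbb P}(1),$$
where
$$U((x,n),p')=\int_{S^{d-1}\cap n^\perp}f(x+\ell v)\,\mathbf 1_{W(x,v)}(p')\,dv.$$

The kernel $U$ is bounded and has compact support. Replacing $\eta(dp)$ by $k\nu(dp)$ changes the double integral by a double Wiener–Itô integral plus a diagonal sum. Both are $O(k)$ in $L^2$, so they are negligible after multiplication by $k^{-3/2}$.

Averaging over $n$ makes $v$ uniform, and $|S^{d-2}|=(d-1)\kappa_{d-1}$. The expression is therefore
$$k^{-1/2}\int g_f\,d(\eta-k\nu)+o_{\mathbb P}(1).$$
The central limit theorem for Poisson integrals proves (ii). ∎

## 8. What remains open

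Theorem 2 leaves open whether cracks are bounded for small $k$ and infinitely many directions when $d\ge4$, or when $d=3$ and the grains are not flat. Theorem 5 does not cover anisotropic laws. The fifth question of [1], on tropicalization, is not treated here.

## References

1. F. Baccelli and N. M. Tran, *Iterated Gilbert mosaics and Poisson tropical plane curves*, arXiv:1610.08533.
2. J.-P. Bauchet and F. Lafarge, *Kinetic shape reconstruction*, ACM Trans. Graph. 39 (2020).
3. S. Boucheron, O. Bousquet and G. Lugosi, *Theory of classification: a survey of some recent advances*, ESAIM Probab. Stat. 9 (2005).
4. H. Brezis and F. E. Browder, *A general principle on ordered sets in nonlinear functional analysis*, Adv. Math. 21 (1976).
5. J. Burridge, R. Cowan and I. Ma, *Full and half Gilbert tessellations with rectangular cells*, arXiv:1201.5780.
6. D. Coupier, D. Dereudre and J.-B. Gouéré, *Absence of percolation for infinite Poissonian systems of stopped paths*, arXiv:2409.15824.
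7. D. J. Daley, S. Ebert and G. Last, *Two lilypond systems of finite line-segments*, arXiv:1406.0096.
8. E. Ewers and T. Turova, *Rectangular Gilbert tessellation*, arXiv:2412.04212.
9. E. N. Gilbert, *Random plane networks and needle-shaped crystals*, in B. Noble, Applications of Undergraduate Mathematics in Engineering, Macmillan, 1967.
10. T. Leighton and P. Shor, *Tight bounds for minimax grid matching with applications to the average case analysis of algorithms*, Combinatorica 9 (1989).
11. D. Maclagan and B. Sturmfels, *Introduction to Tropical Geometry*, AMS, 2015.
12. C. Redenbach and C. Jung, *Random tessellations: an overview of models*, arXiv:2501.05166.
13. T. Schreiber and N. Soja, *Limit theory for planar Gilbert tessellations*, Probab. Math. Statist. 31 (2011), 149–160.
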